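\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Geometric Symmetric Chain Decompositions in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, Spink and Tiba found geometric symmetric chain decompositions of the simplices $L(m)$ underlying the Young posets $L(m,n)$ for $m\le 5$, and asked whether they exist for $m\ge 6$. We construct one for every $m$, by a single piecewise linear rule. The rule applies to all order polytopes, with arbitrary scalings of the axes, and so also answers their question about products such as $L(3)\times L(4)$. For each $m$ we find a scaling of $L(m)$ for which the decomposition satisfies the weak hyperplane condition. By a separate argument we prove that, for all $m,n$ and every integer $M\ge 2$, the poset $L(m,n)$ is covered by disjoint symmetric chains of $L(m,Mn)$. The case $M=1$ is Stanley's conjecture, which we do not prove.
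\end{abstract}

\maketitle

\section{Introduction}

In 1951, de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK} partitioned every product of chains into symmetric chains, by repeatedly peeling hooks off a rectangle. Greene and Kleitman \cite{GK} later described such partitions by a bracketing rule, which reads the next step of a chain directly from the current element.

No such rule is known for the Young poset $L(m,n)$ of integer sequences $0\le x_1\le\ldots\le x_m\le n$. Stanley \cite{Stanley} used the hard Lefschetz theorem to show that it is strongly Sperner, and conjectured that it has a symmetric chain decomposition. Lindstr\"om \cite{Lindstrom} and West \cite{West} gave decompositions for $m=3$ and $m=4$. Wen \cite{Wen5,Wen6} has recently settled $m=5$ and $m=6$ with computer assistance; the latter construction has $91$ families of chains. For general $m$, O'Hara \cite{Ohara} proved unimodality combinatorially, and Dhand \cite{Dhand} decomposed a subposet of sufficiently generic elements. Harman, Rosas, Troutman and Wu \cite{HRTW} list even a fractional form of the conjecture as an open problem.

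David, Spink and Tiba \cite{DST} approached the problem through the simplex
$$L(m)=\{x\in\mathbb{R}^m \mid 0\le x_1\le\ldots\le x_m\le 1\},$$
whose points of denominator $n$ form a copy of $L(m,n)$. In particular, $L(m,n)$ sits inside $L(m,Mn)$ for every positive integer $M$. A geometric symmetric chain decomposition partitions a polytope into symmetric axis-parallel broken lines, which move together in finitely many linear families. Their main theorem \cite[Theorem 3.1]{DST} makes three assertions.
\begin{enumerate}
\item $L(m)$ has such a decomposition for $m\le 5$.
\item For $m\le 4$ it satisfies a ``strong hyperplane condition'', and restricts to a decomposition of every $L(m,n)$.
\item $L(5,n)$ is covered by disjoint symmetric chains of $L(5,27n)$.
\end{enumerate}
Their method is to project onto a two-dimensional complex, which is no longer possible for large $m$. They leave open whether $L(m)$ has any symmetric chain decomposition for $m\ge 6$, geometric or not. They ask the same about $L(3)\times L(3)$, $L(3)\times L(4)$ and $L(4)\times L(4)$, and they ask for results on weighted versions of $L(m)$ with $m\ge 5$.

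In this paper we extend (1) to all $m$. We also extend (3) to all $m$, with $27$ replaced by $2$.

The idea behind the first extension is visible in the triangle $L(2)$. Put $\psi_1=-2x_2$ and $\psi_2=2x_1-2$, and at each point increase the coordinate $x_j$ for which $\psi_j$ is smaller. This gives the familiar hooks, which turn on the line $x_1+x_2=1$. Since $\psi_j$ does not involve $x_j$, the minimum $\psi$ of the two functions is constant along each hook. At the start of a hook $\psi$ equals the rank minus $2$, and at the end it equals minus the rank, so the hook is symmetric. We shall find $m$ linear functions which do the same for $L(m)$. The construction needs no projection and no symmetry of the polytope, and it works for a class of polytopes which contains all order polytopes and is closed under products.

For a cube, our rule is the continuous form of the bracketing rule of \cite{GK}. Dhand's transversal chains in $L(m,n)$ \cite{Dhand} are also close in spirit. They use the coordinate directions in a fixed order and are steered by an extremum of linear forms, but they need not be symmetric.

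For the second extension, we cut $L(m,n)$ into boxes whose edges translate a central block of coordinates. These edges can be drawn in $L(m,2n)$ without crossings. Edges in different directions have different lengths, so the hooks of \cite{BTK} are no longer symmetric. We show that if the hooks are peeled in the right order, each can be made symmetric by extending it along part of one unused edge.

We do not extend (2). Our decomposition of $L(m)$ fails the hyperplane conditions for $m\ge 3$, and Stanley's conjecture is not proved here. We do show that, for every $m$, the weak hyperplane condition holds after a suitable stretching of the axes.

The paper is organized as follows.
\begin{itemize}
\item Section 2 recalls the framework of \cite{DST} and defines the objects we use.
\item Section 3 states the results.
\item Section 4 treats $L(m)$, its stretchings and the posets $L(m,n)$, deducing Theorems \ref{thm:main} and \ref{thm:weights} from the general results.
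\item Section 5 proves the general results.
\item Section 6 discusses what remains open.
\end{itemize}

\section{Definitions}

We order $\mathbb{R}^m$ coordinatewise and write $\rk(x)=x_1+\ldots+x_m$. The \textit{rank} of a polytope $P$ is the least rank of a point of $P$ plus the greatest. We put $P(n)=P\cap\frac1n\mathbb{Z}^m$. A \textit{closed chain} in $P$ is a broken line with vertices $v_0,\ldots,v_k$, where $k\ge 0$ and each $v_i-v_{i-1}$ is a positive multiple of a standard basis vector. It is \textit{symmetric} if $\rk(v_0)+\rk(v_k)$ is the rank of $P$. In a finite ranked poset, a symmetric chain is always required to skip no rank.

The next two definitions come from \cite[Section 2]{DST}. A \textit{partial simplex} is the relative interior of a simplex together with the relative interiors of some of its faces.

\begin{defn}
Let $S^s$ and $S^e$ be partial simplices whose points are matched bijectively by translations through non-negative multiples of $e_j$. If the union of the segments joining matched points is convex, it is called a \textit{swipe} of direction $e_j$, with \textit{turning sets} $S^s$ and $S^e$.

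A \textit{real snake} is a union of swipes $S_1,\ldots,S_k$ with $S_i^e=S_{i+1}^s$, subject to a non self-intersection condition. That condition holds whenever consecutive swipes meet only in their common turning set and all other pairs are disjoint, which is the only case we need. The snake is \textit{symmetric} if corresponding vertices of the closures of $S_1^s$ and $S_k^e$ have ranks adding up to the rank of $P$.

A \textit{geometric symmetric chain decomposition} of $P$ is a partition into finitely many symmetric snakes. (In \cite{DST} there are also ``fake'' snakes, whose chains omit their endpoints. We shall not use them.)
\end{defn}

\begin{defn}
A decomposition satisfies the \textit{strong hyperplane condition} if each turning set of a swipe of direction $e_j$ lies in a hyperplane $\sum a_ix_i=b$ with integers $a_i$, rational $b$, and $a_j=\pm1$.

If $P$ is full-dimensional, the full-dimensional snakes of a decomposition form an \textit{asymptotic} decomposition. It satisfies the \textit{weak hyperplane condition} if each turning set between swipes of directions $e_j$ and $e_k$ lies in a hyperplane $\sum a_ix_i=b$ with $a_j=a_k$.
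\end{defn}

We quote two results. They are used only for the last sentences of Corollary \ref{cor:order} and Theorem \ref{thm:weights}.

\begin{thm}[{\cite[Theorems 3.5 and 3.6]{DST}}]\label{thm:DST}
\leavevmode
\begin{enumerate}
\item[(a)] If $P$ has a geometric symmetric chain decomposition whose turning sets have rational affine spans, then there is an $M$ such that, for all $n$, disjoint symmetric chains of $P(Mn)$ cover $P(n)$.
\item[(b)] If $P$ is full-dimensional and has an asymptotic decomposition with the weak hyperplane condition, then all but a fraction $O(\frac1n)$ of $P(n)$ can be partitioned into symmetric chains.
\end{enumerate}
\end{thm}

We now introduce the polytopes to which our rule applies.

\begin{defn}
A non-empty polytope $P\subset\mathbb{R}^m$ is \textit{acyclic} if it is defined by bounds $a_i\le x_i\le b_i$ for $1\le i\le m$, together with finitely many inequalities of the form
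$$x_i\le c\,x_k+d,\qquad\text{where } i<k \text{ and } c>0.$$
\end{defn}

Without the restriction $i<k$, these would be the distributive polytopes of Felsner and Knauer \cite{FK}. The restriction says that a coordinate is bounded from below only in terms of earlier coordinates, and from above only in terms of later ones.

\begin{obs}\label{obs:DU}
Let $P$ be acyclic, $x\in P$ and $1\le j\le m$. Among the points of $P$ which agree with $x$ in the coordinates before $j$, there is a least one, $D_j(x)$. It is a continuous, piecewise linear, non-decreasing function of $x_1,\ldots,x_{j-1}$.

Indeed, keep $x_1,\ldots,x_{j-1}$, and for $k=j,\ldots,m$ in turn set coordinate $k$ equal to the largest of its lower bounds. These bounds are non-decreasing in the earlier coordinates. By induction, the value chosen is at most the $k$th coordinate of any competing point, and in particular at most $x_k\le b_k$. Every other defining inequality is a lower bound on its last variable, so the resulting point lies in $P$.

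In the same way, among the points of $P$ which agree with $x$ in the coordinates after $j$, there is a greatest one, $U_j(x)$. It is a continuous, piecewise linear, non-decreasing function of $x_{j+1},\ldots,x_m$. Note that $\hat0=D_1(x)$ and $\hat1=U_m(x)$ are the least and greatest points of $P$.
\end{obs}

\begin{defn}
For an acyclic polytope $P$ and $x\in P$, put
$$\psi_j(x)=\rk D_j(x)-\rk U_j(x),\qquad \psi(x)=\min_{1\le j\le m}\psi_j(x).$$
\end{defn}

Our discrete results use the following graphs.

\begin{defn}
Let $a_1,\ldots,a_h$ be positive integers and $p_1,\ldots,p_h$ non-negative integers. The \textit{subdivided grid} with these parameters has \textit{nodes} $t\in\prod_k\{0,\ldots,p_k\}$. Whenever $t$ and $t+e_k$ are nodes, they are joined by a directed path with $a_k$ steps, called a \textit{link}, and different links have disjoint interiors. The node $t$ has rank $\sum a_kt_k$, and each step raises the rank by one. A \textit{symmetric chain} is a directed path whose endpoints have ranks adding up to $\sum a_kp_k$. The endpoints need not be nodes.
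\end{defn}

\section{Main Results}

Theorems \ref{thm:main} and \ref{thm:weights} are proved in Section 4, using the general results, whose proofs are in Section 5. For positive reals $w_1,\ldots,w_m$, let $L(m)_w$ be the image of $L(m)$ when the $i$th axis is stretched by the factor $w_i$.

\begin{thm}\label{thm:main}
For every $m\ge1$, the polytope $L(m)$ has a geometric symmetric chain decomposition into real snakes, each with at most $m$ swipes. For all $m,n\ge 1$ and every integer $M\ge2$, there are pairwise disjoint symmetric chains in $L(m,Mn)$ whose union contains $L(m,n)$.
\end{thm}

The bound of $m$ swipes is best possible, as the chain from $(0,\ldots,0)$ to $(1,\ldots,1)$ must use every direction.

\begin{thm}\label{thm:acyclic}
Every acyclic polytope has a geometric symmetric chain decomposition into real snakes with the following two properties. Along each snake the indices of the directions strictly decrease, and on a swipe of direction $e_j$ we have $\psi_j=\psi$.
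\end{thm}

\begin{cor}\label{cor:order}
For every poset $Q$ on $\{1,\ldots,m\}$, the order polytope
$$\mathcal{O}(Q)=\{x\in[0,1]^m\mid x_i\le x_k\text{ whenever } i<_Qk\}$$
has a geometric symmetric chain decomposition, and so does any stretching of it along the axes. This includes every product $L(m_1)\times\ldots\times L(m_r)$. Moreover, there is an $M$ depending only on $Q$ such that, for all $n$, disjoint symmetric chains of $\mathcal{O}(Q)(Mn)$ cover $\mathcal{O}(Q)(n)$.
\end{cor}

\begin{thm}\label{thm:grid}
In every subdivided grid there are pairwise disjoint symmetric chains whose union contains all the nodes.
\end{thm}

\begin{thm}\label{thm:weights}
Let $m\ge1$ and $\theta=\frac{\pi}{m+2}$, and put
$$w_j=\frac{1}{\sin (j\theta)\,\sin((j+1)\theta)}\qquad(1\le j\le m).$$
Then $L(m)_w$ has a geometric symmetric chain decomposition whose full-dimensional snakes satisfy the weak hyperplane condition. Consequently, all but a fraction $O(\frac1n)$ of $L(m)_w(n)$ can be partitioned into symmetric chains.
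\end{thm}

\section{Geometric decompositions}

\subsection{Decomposing the polytope $L(m)$}

The polytope $L(m)$ is acyclic, so the first assertion of Theorem \ref{thm:main} follows from Theorem \ref{thm:acyclic}. Let us make the decomposition explicit. With $x_0=0$ and $x_{m+1}=1$, we have
$$D_j(x)=(x_1,\ldots,x_{j-1},x_{j-1},\ldots,x_{j-1}),\qquad U_j(x)=(x_{j+1},\ldots,x_{j+1},x_{j+1},\ldots,x_m),$$
and therefore
$$\psi_j(x)=\sum_{i<j}x_i-\sum_{i>j}x_i+(m-j+1)\,x_{j-1}-j\,x_{j+1}.$$
To follow the chain through $x$ upwards, increase $x_j$, where $j$ is the least index minimizing $\psi_j(x)$. To follow it downwards, decrease $x_j$, where $j$ is the greatest such index.

\begin{exmp}
For $L(3)$ with coordinates $x,y,z$, the three functions are $\psi_1=-2y-z$, $\psi_2=3x-3z$ and $\psi_3=x+2y-3$. The chains turn on the following planes.
\begin{center}
\begin{tabular}{| c | c | c |}
\hline
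Turning Set & Direction In & Direction Out\\
\hline
$-2x+2y+3z=3$ & $z$ & $y$\\
$3x+2y-2z=0$ & $y$ & $x$\\
$x+4y+z=3$ & $z$ & $x$\\
\hline
\end{tabular}
\end{center}
One of the chains is
$$(0,\tfrac14,\tfrac14)\to(0,\tfrac14,\tfrac56)\to(0,\tfrac56,\tfrac56)\to(\tfrac56,\tfrac56,\tfrac56).$$
On it $\psi=-\frac52$, and its endpoints have ranks $\frac12$ and $\frac52$.
\end{exmp}

\subsection{Investigating the polytope $L(m)_w$}

For any positive weights, $L(m)_w$ is acyclic, and we take its decomposition from Theorem \ref{thm:acyclic}. Write its coordinates as $y_i=w_ix_i$ with $x\in L(m)$, and put $s_j=w_1+\ldots+w_j$ and $s_0=0$. The formulas for $D_j$ and $U_j$ give
$$\psi_j=\sum_{i<j}y_i-\sum_{i>j}y_i+(s_m-s_{j-1})\,x_{j-1}-s_j\,x_{j+1}.$$
A turning set between a swipe of direction $e_k$ and a following swipe of direction $e_j$ has $k>j$, and lies in the hyperplane $\psi_k-\psi_j=0$. The two relevant coefficients of this equation are as follows.
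\begin{center}
\begin{tabular}{| c | c | c |}
\hline
Directions & Coefficient of $y_k$ & Coefficient of $y_j$\\
\hline
$k\ge j+2$ & $1$ & $1$\\
$k=j+1$ & $s_{j+1}/w_{j+1}$ & $(s_m-s_{j-1})/w_j$\\
\hline
\end{tabular}
\end{center}
Hence the weak hyperplane condition holds provided that
\begin{equation}\label{eq:weak}
\frac{s_{j+1}}{w_{j+1}}=\frac{s_m-s_{j-1}}{w_j}\qquad(1\le j<m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Write $\sigma_j=\sin(j\theta)$, so that $w_j=(\cot (j\theta)-\cot((j+1)\theta))/\sigma_1$. The sums telescope, and $\cot((m+1)\theta)=-\cot\theta$. This gives
$$s_{j+1}=\frac{\cot\theta-\cot((j+2)\theta)}{\sigma_1}=\frac{\sigma_{j+1}}{\sigma_1^2\,\sigma_{j+2}},\qquad s_m-s_{j-1}=\frac{\cot (j\theta)+\cot\theta}{\sigma_1}=\frac{\sigma_{j+1}}{\sigma_1^2\,\sigma_j}.$$
Thus both sides of \eqref{eq:weak} equal $\sigma_{j+1}^2/\sigma_1^2$. The last assertion follows from Theorem \ref{thm:DST}(b).
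\end{proof}

\begin{rmk}\label{rmk:unique}
For $m=4$ the weights are proportional to $(2,1,1,2)$. For every $m$ they are the only positive solution of \eqref{eq:weak} up to scaling. Indeed, when $s_m=1$ the equations say that $s_{j+1}(1-s_j)$ does not depend on $j$, so $s_{j+1}=s_1/(1-s_j)$. Every $s_j$ then increases strictly with $s_1$, so only one value of $s_1$ gives $s_m=1$. For equal weights, the two sides of \eqref{eq:weak} are $j+1$ and $m-j+1$.
\end{rmk}

\subsection{The poset $L(m,n)$ inside $L(m,Mn)$}

We now prove the second assertion of Theorem \ref{thm:main}. In this subsection we use integer coordinates, so that the inclusion of $L(m,n)$ in $L(m,Mn)$ is $x\mapsto Mx$.

Let $h=\lceil m/2\rceil$. For $1\le k\le h$, call $B_k=\{k,\ldots,m+1-k\}$ a \textit{block}, and let $u_k$ be its indicator vector. A point $x\in L(m,n)$ is determined by its gaps $g_i=x_{i+1}-x_i$ for $0\le i\le m$, where $x_0=0$ and $x_{m+1}=n$. The gaps are arbitrary non-negative integers with sum $n$. Adding $u_k$ to $x$ raises $g_{k-1}$ by one, lowers $g_{m+1-k}$ by one, and changes no other gap.

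Group the points of $L(m,n)$ according to the sums $p_k=g_{k-1}+g_{m+1-k}$ for $1\le k\le h$. (If $m$ is even, these also determine the middle gap.) Each class is a \textit{box}
$$\Big\{z+\sum_k t_ku_k\ \Big|\ 0\le t_k\le p_k\Big\}.$$
The complementation $x\mapsto(n-x_m,\ldots,n-x_1)$ reverses the sequence of gaps, so it exchanges the least point $z$ of a box with its greatest point $z'$. Hence
\begin{equation}\label{eq:box}
\rk(z)+\rk(z')=mn.
\end{equation}

Suppose that $x$ and $x+u_k$ both lie in $L(m,n)$. Starting from $Mx$, raise the coordinates in $B_k$ by one each, in decreasing order of index, and do this $M$ times in all. Every point visited is a non-decreasing sequence with entries in $[0,Mn]$. We obtain a saturated chain in $L(m,Mn)$ from $Mx$ to $M(x+u_k)$ with $M|B_k|$ steps, which we call the \textit{lane} of $(x,k)$.

\begin{lem}\label{lem:lanes}
If $M\ge2$, then an interior point of a lane is not of the form $Mx'$ with $x'\in L(m,n)$, and it lies on no other lane.
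\end{lem}

\begin{proof}
An interior point of the lane of $(x,k)$ has the form $y=Mx+qu_k+\mathbf{1}_S$. Here $0\le q<M$, the set $S\ne B_k$ is a final segment of $B_k$, and $S\neq\varnothing$ if $q=0$. Let $I$ be the set of indices $i$ for which $M$ does not divide $y_i$. Then
$$I=S\ \text{ if } q=0,\qquad I=B_k\ \text{ if } 0<q<M-1,\qquad I=B_k\setminus S\ \text{ if } q=M-1.$$
In every case $I$ is a non-empty interval, which proves the first claim. It also contains an endpoint of $B_k$, so $B_k$ is the smallest block containing $I$. Thus $y$ determines $k$. It determines $x$ as well, since $x_i=y_i/M-1$ for the indices $i\in B_k$ to the right of $I$, and $x_i=\lfloor y_i/M\rfloor$ for all other $i$.
\end{proof}

By Lemma \ref{lem:lanes}, the points of a box and the lanes between them form a copy inside $L(m,Mn)$ of the subdivided grid with parameters $a_k=M|B_k|$ and $p_k$. The copies belonging to different boxes are disjoint, and their nodes are exactly the points $Mx$ with $x\in L(m,n)$. A symmetric chain of one of these grids is saturated in $L(m,Mn)$, and the ranks of its endpoints there add up to $M\rk(z)+M\rk(z')$. This is $Mmn$ by \eqref{eq:box}. Applying Theorem \ref{thm:grid} to each box completes the proof of Theorem \ref{thm:main}.

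\begin{rmk}
A product of boxes is again a box, and each lane moves in one factor only. So the same proof covers $L(m_1,n_1)\times\ldots\times L(m_r,n_r)$ by disjoint symmetric chains of $L(m_1,Mn_1)\times\ldots\times L(m_r,Mn_r)$, for every $M\ge2$.
\end{rmk}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Let $P$ be acyclic. For $x\in P$, let $f(x)$ be the least and $b(x)$ the greatest index $j$ with $\psi_j(x)=\psi(x)$. Say that $x$ \textit{can rise} if $x+te_{f(x)}\in P$ for some $t>0$, and that $x$ \textit{can fall} if $x-te_{b(x)}\in P$ for some $t>0$. We begin with two lemmas.

\begin{lem}\label{lem:mono}
As a point of $P$ moves in the direction $e_j$, the function $\psi_j$ is constant, $\psi_k$ strictly decreases for $k<j$, and $\psi_k$ strictly increases for $k>j$.
\end{lem}

\begin{proof}
Neither $D_j$ nor $U_j$ depends on $x_j$. If $k<j$, then $D_k$ does not depend on $x_j$, while $U_k$ is non-decreasing in $x_j$ and has $j$th coordinate $x_j$. If $k>j$, the same holds with $D_k$ and $U_k$ exchanged.
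\end{proof}

\begin{lem}\label{lem:ends}
If $x$ cannot rise, then $f(x)=1$ and $\psi(x)=\rk(\hat0)-\rk(x)$. If $x$ cannot fall, then $b(x)=m$ and $\psi(x)=\rk(x)-\rk(\hat1)$.
\end{lem}

\begin{proof}
Suppose that $x$ cannot rise, and let $j=f(x)$. Then $x_j$ is equal to one of its upper bounds. That bound involves only later coordinates, so the $j$th coordinate of $U_j(x)$ is also $x_j$. Thus $U_j(x)$ agrees with $x$ in all coordinates from $j$ onwards.

If $j>1$, it follows that $U_{j-1}(x)=U_j(x)$. Since $D_{j-1}(x)\le D_j(x)$, we get $\psi_{j-1}(x)\le\psi_j(x)$, contrary to the choice of $j$. So $j=1$ and $U_1(x)=x$, which gives $\psi(x)=\rk(\hat0)-\rk(x)$.

Now suppose that $x$ cannot fall, and let $j=b(x)$. In the same way, $D_j(x)$ agrees with $x$ in all coordinates up to $j$. If $j<m$, then $D_{j+1}(x)=D_j(x)$ and $U_{j+1}(x)\ge U_j(x)$, so $\psi_{j+1}(x)\le\psi_j(x)$, a contradiction. So $j=m$ and $D_m(x)=x$, which gives $\psi(x)=\rk(x)-\rk(\hat1)$.
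\end{proof}

We first construct the chains. Let $R_j=\{x\in P\mid\psi_j(x)=\psi(x)\}$. By Lemma \ref{lem:mono} and continuity, a line of direction $e_j$ which meets $R_j$ does so in a closed interval, and $\psi$ is constant on that interval. If the interval has positive length, we call it a \textit{$j$-segment}. We claim that:
\begin{enumerate}
\item[(i)] $x$ lies on a $j$-segment and is not its top point if and only if $f(x)=j$ and $x$ can rise;
\item[(ii)] $x$ lies on a $j$-segment and is not its bottom point if and only if $b(x)=j$ and $x$ can fall.
\end{enumerate}
Suppose that $x$ lies below the top point $x'$ of a $j$-segment. For $k<j$ we have $\psi_k(x)>\psi_k(x')\ge\psi_j(x')=\psi_j(x)$. So $f(x)=j$, and $x$ can rise. Conversely, suppose that $f(x)=j$ and $x$ can rise, and move $x$ a short distance in the direction $e_j$. The strict inequalities $\psi_k>\psi_j$ for $k<j$ persist by continuity, and the inequalities $\psi_k\ge\psi_j$ for $k>j$ persist by Lemma \ref{lem:mono}. So we stay in $R_j$. This proves (i), and (ii) is proved in the same way.

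By (i), at most one segment continues upwards from any given point, and by (ii), at most one continues downwards. Hence two different segments can meet only at a point $x$ which is the top of one and the bottom of the other. Their directions are then $b(x)$ and $f(x)$ respectively. These are different, as otherwise the segments would coincide, so $b(x)>f(x)$.

The segments therefore join up into pairwise disjoint closed chains, along each of which the indices of the directions strictly decrease. Taking each point which lies on no segment as a chain by itself, we obtain a partition of $P$ into closed chains. The function $\psi$ is constant on each chain. By (i) and (ii), the first point $v$ of a chain cannot fall, and its last point $v'$ cannot rise. Lemma \ref{lem:ends} now gives
\begin{equation}\label{eq:sym}
\rk(v)-\rk(\hat1)=\psi(v)=\psi(v')=\rk(\hat0)-\rk(v').
\end{equation}
So $\rk(v)+\rk(v')=\rk(\hat0)+\rk(\hat1)$, and every chain is symmetric.

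It remains to group the chains into finitely many snakes. Fix a sequence $J=(j_1>\ldots>j_k)$, possibly empty. Let $T_J\subset P^{k+1}$ be the set of vertex lists $(v_0,\ldots,v_k)$ of those chains whose sequence of directions is $J$. A list in $P^{k+1}$ belongs to $T_J$ exactly when
\begin{itemize}
\item for each $i\ge 1$, the vector $v_i-v_{i-1}$ is a positive multiple of $e_{j_i}$, and $v_{i-1},v_i\in R_{j_i}$; and
\item $\psi(v_0)=\rk(v_0)-\rk(\hat1)$ and $\psi(v_k)=\rk(\hat0)-\rk(v_k)$.
\end{itemize}
Indeed, the first condition says that the broken line is part of one of our chains, and then by \eqref{eq:sym} the second says that it is the whole of that chain.

The functions $\psi_j$ are piecewise linear, so $T_J$ is a bounded set described by a Boolean combination of finitely many linear inequalities. It is therefore a finite disjoint union of relatively open simplices. Let $\Delta$ be one of them. Each of the linear maps $\pi_i(v_0,\ldots,v_k)=v_i$ is injective on $\Delta$, because a chain is determined by any one of its points. So $\pi_i(\Delta)$ is a relatively open simplex.

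Suppose that $k\ge1$. For $1\le i\le k$, let $S_i$ be the union of the segments $[\pi_{i-1}(p),\pi_i(p)]$ over $p\in\Delta$. The length $\ell_i(p)$ of this segment is an affine function of $p$. So $S_i$ is convex, being the image of the convex set $\{(p,t)\mid p\in\Delta,\ 0\le t\le\ell_i(p)\}$ under the linear map $(p,t)\mapsto\pi_{i-1}(p)+te_{j_i}$. Thus $S_i$ is a swipe with turning sets $\pi_{i-1}(\Delta)$ and $\pi_i(\Delta)$, and $S_i\subseteq R_{j_i}$.

The chains are disjoint and all $\ell_i$ are positive on $\Delta$. Hence consecutive swipes meet only in their common turning set, and other pairs do not meet. So $S_1,\ldots,S_k$ form a real snake. It is symmetric, because the identity $\rk\pi_0+\rk\pi_k=\rk(\hat0)+\rk(\hat1)$ extends from $\Delta$ to its closure.

If $k=0$, then $\Delta$ consists of points of middle rank, and lies in $R_m$ by Lemma \ref{lem:ends}. We regard it as a snake with one swipe, of direction $e_m$, whose two turning sets are both $\Delta$.

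As $J$ and $\Delta$ vary, we obtain finitely many symmetric real snakes which partition $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
Relabel $Q$ so that $i<_Qk$ implies $i<k$. Then $\mathcal{O}(Q)$ and all its stretchings are acyclic, and Theorem \ref{thm:acyclic} applies. The product $L(m_1)\times\ldots\times L(m_r)$ is the order polytope of a disjoint union of chains. For $\mathcal{O}(Q)$ itself, all the inequalities describing the sets $T_J$ are rational. So the simplices $\Delta$ can be chosen with rational vertices, and Theorem \ref{thm:DST}(a) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
We use induction on the number $h$ of directions. For $h=0$ the grid is a single node. For $h\ge1$, reorder the directions so that $a=a_h$ is the largest of the $a_k$, and put $p=p_h$. Let $\Gamma'$ be the subdivided grid on the other directions, with top rank $N'$. The whole grid has top rank $N=N'+ap$. It consists of copies $\Gamma'\times\{t\}$ for $0\le t\le p$, with links of $a$ steps joining corresponding nodes of consecutive copies.

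By induction, the nodes of $\Gamma'$ are covered by disjoint symmetric chains, and we may assume that each of them contains a node. Let $C$ be one of these chains, with nodes $c_0,\ldots,c_q$ of ranks $r_0<\ldots<r_q$. Consecutive nodes of $C$ are joined by a link, so
$$1\le r_{i+1}-r_i\le a.$$
Let $\Lambda(C)$ be the union of the \textit{columns} $C\times\{t\}$ and the \textit{rows}, where row $i$ is the path from $(c_i,0)$ to $(c_i,p)$ in the last direction. The sets $\Lambda(C)$ are pairwise disjoint, and together they contain all the nodes. It is therefore enough to cover the nodes of one $\Lambda(C)$ by disjoint symmetric chains inside it. We write $(i,t)$ for the node $(c_i,t)$.

We shall peel hooks off a rectangle of nodes $X=[i,i']\times[t,t']$, starting with $X=[0,q]\times[0,p]$. The links of $X$ are those of $\Lambda(C)$ joining two nodes of $X$. Define the \textit{excess} of $X$ to be
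$$\delta=\rk(i,t)+\rk(i',t')-N.$$
Throughout the process we shall have $|\delta|<a$, and we shall hold in reserve a \textit{tail} of $|\delta|$ unused points, interior to a link which is not a link of $X$. If $\delta>0$, the tail is a path leading up into $(i,t)$. If $\delta<0$, it is a path leading up out of $(i',t')$. Any path from $(i,t)$ to $(i',t')$ becomes a symmetric chain when the tail is attached.

At the start, $\delta=r_0+r_q-N'$. Suppose that $\delta>0$. As $C$ is symmetric, it begins at rank at most $N'-r_q=r_0-\delta$, so it has at least $\delta$ points below $c_0$. These are all interior to one link. Hence $\delta<a$, and column $0$ contains the required tail. If $\delta<0$, we find the tail in the same way above $c_q$ in column $p$.

For the general step, suppose first that $\delta\ge0$. Take the hook which runs along row $i$ from $(i,t)$ to $(i,t')$, and then along column $t'$ to $(i',t')$. Attach the tail, and add the resulting symmetric chain to our collection. The nodes left over form the rectangle $X'=[i+1,i']\times[t,t'-1]$. If $X'$ is empty, we stop. Otherwise, put $g=r_{i+1}-r_i$. The excess of $X'$ is $\delta'=\delta+g-a$, and since $0\le\delta<a$ and $1\le g\le a$, we have
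$$-a<\delta'<g\le a.$$
If $\delta'>0$, the link from $(i,t)$ to $(i+1,t)$ has $g-1\ge\delta'$ interior points, and we take the top $\delta'$ of them as the new tail. If $\delta'<0$, the link from $(i',t'-1)$ to $(i',t')$ has $a-1\ge|\delta'|$ interior points, and we take the bottom $|\delta'|$ of them. Neither link is on the hook, because $t<t'$ and $i<i'$.

Suppose instead that $\delta<0$. We use the opposite hook, which runs along column $t$ and then along row $i'$, and attach the tail to it. Now $X'=[i,i'-1]\times[t+1,t']$. If this is non-empty, put $g=r_{i'}-r_{i'-1}$. Then $\delta'=\delta+a-g$ satisfies
$$-a\le -g<\delta'<a.$$
The new tail fits in the link from $(i,t)$ to $(i,t+1)$ if $\delta'>0$, and in the link from $(i'-1,t')$ to $(i',t')$ if $\delta'<0$. Again neither link is on the hook.

In both cases, the hook and the new tail are disjoint, and they use only nodes and links which belong to $X$ but not to $X'$. The first tail lies outside the initial rectangle. So the chains we collect are pairwise disjoint, and when the process stops they contain every node of $\Lambda(C)$.
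\end{proof}

\section{Concluding Remarks}

The main question left open is whether $L(m)$ has a geometric symmetric chain decomposition with the strong hyperplane condition for every $m$. If all the constants $b$ could be taken to be integers, Stanley's conjecture would follow by \cite[Theorem 3.3]{DST}. Our decomposition fails the condition at turns from $e_{j+1}$ to $e_j$, where the density of the chains changes in the ratio $(j+1):(m-j+1)$. By Remark \ref{rmk:unique}, only one stretching of the axes equalizes all of these coefficients. The decompositions of $L(3)$ and $L(4)$ in \cite{DST} return to directions they have already used. It would be interesting to find a version of our minimum rule which allows this.

Theorem \ref{thm:acyclic} needs no rank symmetry. It applies, for instance, to $L(4)_{a,b,c,d}$ for all positive weights, whereas the weak hyperplane condition forces $a=d$ and $b=c$ \cite[Section 4.3]{DST}. Some hypothesis like acyclicity is needed, however. The segment $0\le x_1=x_2\le1$ is a distributive polytope whose only chains are single points. One may ask which full-dimensional distributive polytopes have geometric symmetric chain decompositions.

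Finally, the covering statement in Theorem \ref{thm:main} is now known for every $M$ except $M=1$, where it is Stanley's conjecture. Our proof uses the hypothesis $M\ge2$ only in Lemma \ref{lem:lanes}. For $M=1$ the lanes of one box run through the nodes of others, so the boxes can no longer be treated separately.

\end{document}
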